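\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{Borderline higher integrability for quasilinear parabolic systems\\ by projection onto Lipschitz functions}
\author{Claude}
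\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $L^p\log L$ gradient estimate of Adimurthi and Kim for weak solutions of
\[
u_t-\dv\cA(x,t,\na u)=g,
\]
where $\cA$ has $p$-growth, $p>\frac{2n}{n+2}$, and $|g|$ is dominated by a function of $x$ alone. The system is tested once, with the difference between the localized solution and its $L^2$ projection onto Lipschitz functions of the space variable. The proof has no intrinsic cylinders, stopping time, covering argument or reverse H\"older inequality, and it treats the degenerate and singular cases together. It also shows that the $L\log L$ term of the datum can be deleted from the estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the integrability of $\na u$ for weak solutions of the system
\begin{equation}\label{main}
u_t-\dv\cA(x,t,\na u)=g(x,t)\quad\text{in }\Omega_T,\qquad |g(x,t)|\le f(x),
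\end{equation}
whose model is $\cA(x,t,\zeta)=|\zeta|^{p-2}\zeta$. Adimurthi and Kim \cite[Theorem 2.2]{AK} proved a local $L^p\log L$ estimate for $\na u$ under an elliptic integrability condition on $f$. Our aim is to prove this theorem, for its whole range of parameters, by an elementary argument. The gradient potential estimate in \cite{AK} is an independent result and is not treated here.

\subsection{Discussion about earlier proofs}

Higher integrability for parabolic systems is due to Giaquinta and Struwe \cite{GS} for $p=2$, and to Kinnunen and Lewis \cite{KL} for $p>\frac{2n}{n+2}$. The proof in \cite{AK} follows the scheme of \cite{KL}. One establishes a reverse H\"older inequality on cylinders whose shape depends on the size of $\na u$, finds such cylinders by a stopping time, and sums over a Vitali cover. In \cite{AK} the datum has to be built into the stopping time, and the cases $p\ge2$ and $p<2$ need different cylinders.

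Parts of this scheme have been streamlined. Time dependent weighted means, used in \cite{AK} after Parviainen \cite{Par}, make a gluing lemma unnecessary. H\"ast\"o and Ok \cite{HO} treat the degenerate and singular cases together, and Kim and Kinnunen \cite{KK} derive the reverse H\"older inequality from parabolic Poincar\'e inequalities. One can also write $g$ as a divergence and quote \cite{KL}, as in \cite[Theorem 2.4]{AK}, which moves the same steps into the citation. All the proofs known to us for $p\neq2$ rest on intrinsic cylinders.

\subsection{Discussion about the projection method}

To see the idea, suppose that $u$ is scalar and periodic in $x$, and that $g=0$. At each time, let $v$ be the $\la$-Lipschitz function nearest to $u$ in $L^2$, and let $S=\{u\ne v\}$. Since $u-v$ is the $L^2$ gradient of the convex functional $u\mapsto\frac12\|u-v\|_2^2$, testing with $u-v$ formally gives
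\[
\frac12\frac{d}{dt}\|u-v\|_2^2+\Lambda_0\int_S|\na u|^p\,dx\le\Lambda_1\la\int_S|\na u|^{p-1}\,dx .
\]
The time term is an exact derivative, so no relation between space and time scales is needed. Moreover $S$ is small. Indeed, $|\na v|=\la$ on $S$, and the projection does not increase the $L^1$ norm of any partial derivative, so that $\la|S|\le\sqrt n\int_S|\na u|\,dx$. These facts give directly the level set inequality that is usually the outcome of the covering argument.

Localization produces errors bounded by a power of the data times a negative power of $\la$. Crude bounds for them suffice, because the level at which they become small enters the theorem only through its logarithm.

The ingredients have a history. Lipschitz truncation goes back to Acerbi and Fusco \cite{AF}, and Lewis \cite{Lew} used it to prove self-improving integrability. Its parabolic versions \cite{KL2,DSSV} are built from space-time maximal functions and Whitney covers. The derivative of the squared distance to a convex set is classical \cite{Mor,Bre}. Gradient constraints, and their saturation, are familiar from elastoplastic torsion \cite{BS} and sandpile models \cite{AEW}, and our proof of the $L^1$ contraction is the standard one for completely accretive operators \cite{BC}. Saturation and a $BV$ bound also hold for the Wasserstein projection under a density constraint \cite{DMSV}. In a related spirit, obstacle problems have recently replaced the Calder\'on--Zygmund decomposition in weak type estimates; see \cite{CCLZ,GM} and the references there. What we have not found in the literature is the use of the $L^2$ projection as a Lipschitz truncation for parabolic systems. The properties of it that we need are proved in Section \ref{sec:lemmas}.

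\section{Main Theorems}

Throughout, $n\ge2$ and $p>\frac{2n}{n+2}$. We use the exponents of \cite{AK}. Fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
\delta p\ge\max\Big\{\frac{np}{n+2},\frac{2n}{n+2}\Big\},\qquad \delta p>1\ \text{ if }p\le n,\qquad \delta p>n\ \text{ if }p>n,
\end{equation}
and let $\mfa=\frac{n\delta p}{n-\delta p}$ if $p\le n$, and $\mfa=\infty$ if $p>n$. Define $d$ and $\alpha$ by
\begin{equation}\label{dalpha}
\begin{aligned}
d&=\frac p2, &\qquad \frac1\alpha&=d-\frac dp\,\mfa'\Big(1-\frac p\mfa\Big) &\qquad&\text{if }p\ge2,\\
d&=\frac{2p}{p(n+2)-2n}, &\qquad \frac1\alpha&=1-\frac dp\,\mfa'\Big(\frac p2-\frac p\mfa\Big) &\qquad&\text{if }p<2.
\end{aligned}
\end{equation}
These last two numbers are needed only to express the result in the form used in \cite{AK}.

\begin{theorem}\label{thm}
Let $u$ be a weak solution of \eqref{main} under the structure conditions \eqref{str}. Let $Q_{2r}(z_0)\subset\Omega_T$ and $f\in L^{\mfa'}(B_{2r}(x_0))$, and put
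\[
E:=\fint_{Q_{2r}(z_0)}(|\na u|+1)^p\,dz,\qquad
F:=\Big(\fint_{B_{2r}(x_0)}(2r)^{\mfa'}|f|^{\mfa'}\,dx\Big)^{\frac1{\mfa'}},\qquad
\la_0^{\frac pd}:=E+F^{\mfa'\alpha}.
\]
Then, for every $a>0$,
\begin{equation}\label{est}
\fint_{Q_r(z_0)}|\na u|^p\log(e+|\na u|^a)\,dz\ \lesssim\ E\log(e+E+F)\ \lesssim\ E\log(e+\la_0^a),
\end{equation}
with constants depending only on $n,N,p,\Lambda_0,\Lambda_1,\delta$ and $a$.
\end{theorem}

\begin{remark}
The estimate of \cite[Theorem 2.2]{AK} is \eqref{est} with the further nonnegative term
\[
\fint_{B_{2r}(x_0)}\tilde f\log(e+\tilde f)\,dx,\qquad \tilde f=\la_0^{\nu}(2r)^{\mfa'}|f|^{\mfa'},\quad \nu=\mfa'\Big(\frac{\min\{2,p\}}2-\frac p\mfa\Big),
\]
on the far right. It therefore follows from Theorem \ref{thm}. The number $N$ of components of $u$ does not appear in \cite{AK}, where the structure conditions are written for $N=1$.
\end{remark}

The same argument gives all powers of the logarithm, and so contains \cite[Corollary 2.3]{AK}.

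\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, for every integer $k\ge1$ and with a constant depending also on $k$,
\[
\fint_{Q_r(z_0)}|\na u|^p\log^k(e+|\na u|^a)\,dz\lesssim E\log^k(e+\la_0^a).
\]
\end{corollary}

\section{Notations and Definitions}

\subsection{Structure of the operator and notion of solution}

Let $\Omega\subset\RR^n$ be open, $\Omega_T=\Omega\times(0,T)$ and $N\ge1$. The Carath\'eodory function $\cA:\Omega_T\times\RR^{Nn}\to\RR^{Nn}$ satisfies, for some $\Lambda_0,\Lambda_1>0$,
\begin{equation}\label{str}
\cA(x,t,\zeta)\cdot\zeta\ge\Lambda_0|\zeta|^p\qquad\text{and}\qquad|\cA(x,t,\zeta)|\le\Lambda_1|\zeta|^{p-1}.
\end{equation}

\begin{definition}
A weak solution is a function $u\in C(0,T;L^2(\Omega;\RR^N))\cap L^p(0,T;W^{1,p}(\Omega;\RR^N))$ that satisfies \eqref{main} in the sense of distributions.
\end{definition}

Write $A=\cA(x,t,\na u)$. If $B\subset\Omega$ is a ball and $f\in L^{\mfa'}(B)$, then continuity in time and the embedding $W^{1,p}_0(B)\subset L^2(B)\cap L^{\mfa}(B)$ give
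\begin{equation}\label{weak}
\int_B\big(u(t)-u(s)\big)\cdot\xi\,dx=\int_s^t\!\!\int_B\big(-A\cdot\na\xi+g\cdot\xi\big)\,dx\,dt'
\end{equation}
for all $0<s<t<T$ and all $\xi\in W^{1,p}_0(B;\RR^N)$.

\subsection{Notation}

\begin{description}
\item[(N1)] For $z_0=(x_0,t_0)$ we write $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$, and we omit the center when it is the origin. A barred integral is an average, and $s'$ is the conjugate of an exponent $s$.
\item[(N2)] $\TT=\RR^n/(6\mathbb Z)^n$ is a flat torus, and $B_2$ is regarded as a subset of it. The norm of $L^s(\TT)$ is $\|\cdot\|_s$.
\item[(N3)] For a weight $\eta\ge0$, we write $(w)_\eta=\int\eta w\,dx\big/\int\eta\,dx$.
\item[(N4)] The constant in $\lesssim$ depends only on $n,N,p,\Lambda_0,\Lambda_1,\delta$, and on $a$ when $a$ is present.
\item[(N5)] We fix $q:=\max\{\delta p,\,p-1\}\in(1,p)$ and $\gamma:=1-\frac qp\in(0,1)$.
\end{description}

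\section{Some auxiliary lemmas}\label{sec:lemmas}

Besides the Sobolev--Poincar\'e inequality, we use the projection theorem in Hilbert space, the differentiation theorems of Lebesgue and Rademacher, and the fact that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

\subsection{Sobolev inequalities}

\begin{lemma}\label{sob}
If $\psi\in W^{1,q}(\TT;\RR^N)$ has mean zero, then
\[
\|\psi\|_2+\|\psi\|_{\mfa}\lesssim\|\na\psi\|_q\qquad\text{and}\qquad\|\psi\|_p^p\lesssim\|\na\psi\|_q^q\,\|\psi\|_2^{p-q}.
\]
\end{lemma}

\begin{proof}
Since $q\ge\delta p$, the first bound is the Sobolev--Poincar\'e inequality (Morrey's inequality for the second term if $\mfa=\infty$). H\"older's inequality gives $\|\psi\|_p^p\le\|\psi\|_\sigma^q\|\psi\|_2^{p-q}$ with $\sigma=\frac{2q}{2-p+q}\le2q$. As $q\ge\frac{np}{n+2}$, we have $\frac1\sigma\ge\frac1q-\frac1n$, and so $\|\psi\|_\sigma\lesssim\|\na\psi\|_q$.
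\end{proof}

\subsection{The projection onto Lipschitz functions}

For $\mu>0$, the set
\[
K_\mu:=\{v\in W^{1,\infty}(\TT):|\na v|\le\mu\text{ a.e.}\}
\]
is closed and convex in $L^2(\TT)$. Let $\Pi_\mu$ be the nearest point projection onto it. This map is continuous on $L^2(\TT)$, it is odd, and it commutes with translations. The function $v=\Pi_\mu w$ satisfies
\begin{equation}\label{vi}
\int_\TT(w-v)\,\psi\,dx\le0\qquad\text{whenever }v+\psi\in K_\mu.
\end{equation}

\begin{lemma}\label{scalar}
Let $w\in L^2(\TT)\cap W^{1,1}(\TT)$, $v=\Pi_\mu w$ and $S=\{w\ne v\}$. Then
\begin{equation}\label{small}
\mu|S|\le\sqrt n\int_S|\na w|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: $|\na v|=\mu$ a.e.\ on $S$.} Let $y$ be a Lebesgue point of $w-v$ at which $v$ is differentiable and $|\na v(y)|<\mu$. It suffices to show that $w(y)=v(y)$. Choose $\kappa\in(0,\mu)$ and $\rho\in(0,1)$ such that $|v(x)-v(y)|\le(\mu-\kappa)|x-y|$ in $B_\rho(y)$. For $0<\ve<\kappa\rho$, put
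\[
\psi_\ve(x):=\big(v(y)+\ve-\mu|x-y|-v(x)\big)_+\quad\text{in }B_\rho(y),
\]
and $\psi_\ve:=0$ elsewhere. Then
\[
(\ve-2\mu|x-y|)_+\le\psi_\ve(x)\le(\ve-\kappa|x-y|)_+ .
\]
Thus $\psi_\ve$ has compact support in $B_\rho(y)$, where $v+\psi_\ve$ is the maximum of $v$ and a cone of slope $\mu$. Hence $v+\psi_\ve\in K_\mu$, and $\int(w-v)\psi_\ve\,dx\le0$ by \eqref{vi}. The probability densities $\psi_\ve/\|\psi_\ve\|_1$ vanish outside $B_{\ve/\kappa}(y)$ and are bounded by $C(n,\mu)\ve^{-n}$. Letting $\ve\to0$ gives $w(y)\le v(y)$. The same argument for $-w$ gives the opposite inequality.

\smallskip
\textbf{Step 2: $\|\partial_jv\|_1\le\|\partial_jw\|_1$ for each $j$.} Let $w_1,w_2\in L^2(\TT)$, $v_i=\Pi_\mu w_i$, and
\[
\theta:=\max\{-\ve,\min\{\ve,v_1-v_2\}\},\qquad\ve>0.
\]
At almost every point, the gradients of $v_1-\theta$ and of $v_2+\theta$ are each equal to $\na v_1$ or $\na v_2$. So both functions lie in $K_\mu$. Adding the two corresponding inequalities \eqref{vi}, we get
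\[
\int_\TT(v_1-v_2)\,\theta\,dx\le\int_\TT(w_1-w_2)\,\theta\,dx\le\ve\|w_1-w_2\|_1.
\]
Divide by $\ve$ and let $\ve\to0$ to obtain $\|v_1-v_2\|_1\le\|w_1-w_2\|_1$. For $w_1=w(\cdot+he_j)$ and $w_2=w$ this gives $\|v(\cdot+he_j)-v\|_1\le|h|\,\|\partial_jw\|_1$. Now divide by $|h|$ and let $h\to0$.

\smallskip
\textbf{Step 3.} Outside $S$ we have $\na v=\na w$ a.e., so the inequality of Step 2 remains true when both integrals are restricted to $S$. By Step 1,
\[
\mu|S|=\int_S|\na v|\,dx\le\sum_{j=1}^n\int_S|\partial_jv|\,dx\le\sum_{j=1}^n\int_S|\partial_jw|\,dx\le\sqrt n\int_S|\na w|\,dx.\qedhere
\]
\end{proof}

Vector valued functions are projected componentwise. For $\la>0$ and $w\in L^2(\TT;\RR^N)$, set
\[
P_\la w:=(\Pi_\mu w^1,\dots,\Pi_\mu w^N)\quad\text{with }\mu=\frac{\la}{\sqrt N},\qquad\text{and}\qquad c_0:=\frac1{2\sqrt{nN}}.
\]

\begin{lemma}\label{trunc}
Let $w\in L^2(\TT;\RR^N)$, $v=P_\la w$ and $S=\{w\ne v\}$.
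\begin{enumerate}
\item[\rm(i)] We have $|\na v|\le\la$, and $v$ has the same mean as $w$.
\item[\rm(ii)] If $w\in W^{1,q}(\TT;\RR^N)$, then
\[
\la^q|S|+\|\na(w-v)\|_q^q\lesssim\int_{\{|\na w|>c_0\la\}}|\na w|^q\,dx .
\]
\item[\rm(iii)] For every $\tilde w\in L^2(\TT;\RR^N)$, with $\tilde v=P_\la\tilde w$,
\[
\tfrac12\|w-v\|_2^2-\tfrac12\|\tilde w-\tilde v\|_2^2\le\int_\TT(w-\tilde w)\cdot(w-v)\,dx .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient bound holds by construction. For the means, take $\psi=\pm1$ in \eqref{vi}.

(ii) Apply \eqref{small} to $w^i$, with $S_i=\{w^i\ne v^i\}$. The points where $|\na w|\le c_0\la=\mu/(2\sqrt n)$ contribute at most $\frac12\mu|S_i|$ to the right-hand side. Absorbing this and summing over $i$ gives
\[
\la|S|\lesssim\int_{\{|\na w|>c_0\la\}}|\na w|\,dx\lesssim\la^{1-q}\int_{\{|\na w|>c_0\la\}}|\na w|^q\,dx.
\]
The bound for the gradient follows, since $|\na(w-v)|\le(|\na w|+\la)\one_S$ a.e.

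(iii) By the Cauchy--Schwarz inequality, the left-hand side is at most
\[
\int_\TT\big((w-v)-(\tilde w-\tilde v)\big)\cdot(w-v)\,dx=\int_\TT(w-\tilde w)\cdot(w-v)\,dx+\int_\TT(\tilde v-v)\cdot(w-v)\,dx .
\]
The last integral is nonpositive by \eqref{vi}.
\end{proof}

\section{Proof of Theorem \ref{thm} -- Borderline higher integrability}\label{sec:proof}

\subsection{Fixing some quantities}

Replacing $u$ by $r^{-1}u(x_0+rx,t_0+r^2t)$ and $f$ by $rf(x_0+rx)$ preserves \eqref{str}, $E$, $F$ and the left-hand side of \eqref{est}. We may therefore assume that $z_0=0$ and $r=1$. Put
\[
M:=E+F\ge1\qquad\text{and}\qquad L:=M^{2/\gamma}.
\]
Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. For $t\in(-4,4)$, define on $B_2$
\[
U(t):=\eta\,\big(u(t)-(u(t))_\eta\big),\qquad G(t):=|\na u(t)|+|\na U(t)|,
\]
and extend both by zero to $\TT$. Then $U(t)$ has mean zero and is continuous in $t$ with values in $L^2$. Poincar\'e's inequality on $B_2$ gives the first of the bounds
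\begin{equation}\label{G}
\int_{-4}^4\|G(t)\|_p^p\,dt\lesssim E,\qquad\|G(t_1)\|_p^p\lesssim E,
\end{equation}
and we choose $t_1\in(-4,-1)$, with $u(t_1)\in W^{1,p}(B_2;\RR^N)$, so that the second holds.

For a level $\la>0$, let
\[
V(t):=P_\la U(t),\qquad\vp(t):=U(t)-V(t),\qquad S(t):=\{x\in\TT:\vp(x,t)\ne0\}.
\]
Then $\vp$ is also continuous in $t$ with values in $L^2$. By Lemma \ref{trunc}(i), $V(t)$ and $\vp(t)$ have mean zero, and hence
\begin{equation}\label{V}
|V|+|\na V|\lesssim\la .
\end{equation}

\subsection{Caccioppoli type estimate}

\begin{lemma}\label{cacc}
With $Y:=\max_{t_1\le t\le1}\|\vp(t)\|_2$, we have
\[
Y^2+\iint_{Q_1\cap\{|\na u|>\la\}}|\na u|^p\,dz\lesssim I+II+III+IV,
\]
where
\begin{align*}
I&:=\la\int_{t_1}^1\!\int_{S(t)}G^{p-1}\,dx\,dt, & II&:=\|\vp(t_1)\|_2^2,\\
III&:=F\int_{t_1}^1\|\vp(t)\|_{\mfa}\,dt, & IV&:=\int_{t_1}^1\|G(t)\|_p^{p-1}\|\vp(t)\|_p\,dt.
\end{align*}
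\end{lemma}

\begin{proof}
The test function is
\[
\xi(t):=\eta\,\big(\vp(t)-(\vp(t))_\eta\big),\qquad\xi\in L^p(-4,4;W^{1,p}_0(B_2;\RR^N)).
\]
By the definition of the weighted mean, $\int_\TT U(s)\cdot\vp(t)\,dx=\int_{B_2}u(s)\cdot\xi(t)\,dx$ for all $s,t$. For small $h>0$, let $A_h(t)$ and $g_h(t)$ be the averages of $A$ and $g$ over the time interval $(t-h,t)$. Lemma \ref{trunc}(iii) and \eqref{weak} give, for a.e.\ $t\in(t_1,1)$,
\[
\frac{\|\vp(t)\|_2^2-\|\vp(t-h)\|_2^2}{2h}\le\int_{B_2}\frac{u(t)-u(t-h)}h\cdot\xi(t)\,dx=\int_{B_2}\big(-A_h\cdot\na\xi+g_h\cdot\xi\big)(t)\,dx .
\]
Integrate over $(t_1,\tau)$, where $t_1\le\tau\le1$, and let $h\to0$. Since $\|\vp(t)\|_2$ is continuous, $A_h\to A$ in $L^{p'}$ and $g_h\to g$ in $L^{p'}(t_1,1;L^{\mfa'}(B_2))$, we obtain
\begin{equation}\label{energy}
\tfrac12\|\vp(\tau)\|_2^2+\int_{t_1}^\tau\!\!\int_{B_2}A\cdot\na\xi\,dx\,dt\le\tfrac12\|\vp(t_1)\|_2^2+\int_{t_1}^\tau\!\!\int_{B_2}g\cdot\xi\,dx\,dt .
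\end{equation}

Outside $S(t)$, both $\vp$ and $\na\vp$ vanish a.e. Also $\eta\na U=\eta^2\na u+(\vp+V)\otimes\na\eta$. Therefore
\[
\na\xi=\one_{S(t)}\big(\eta^2\na u+V\otimes\na\eta-\eta\na V\big)+\big(2\vp-(\vp)_\eta\big)\otimes\na\eta .
\]
By \eqref{str}, \eqref{V} and H\"older's inequality,
\begin{align*}
\int_{B_2}A\cdot\na\xi\,dx&\ge\Lambda_0\int_{S(t)}\eta^2|\na u|^p\,dx-C\la\int_{S(t)}G^{p-1}\,dx-C\|G(t)\|_p^{p-1}\|\vp(t)\|_p,\\
\int_{B_2}g\cdot\xi\,dx&\le CF\|\vp(t)\|_{\mfa}.
\end{align*}
On $B_1$ we have $\eta=1$ and $\na U=\na u$. Since $|\na U|=|\na V|\le\la$ a.e.\ outside $S(t)$, the set $S(t)$ contains almost all of $B_1\cap\{|\na u(t)|>\la\}$. The lemma follows from \eqref{energy}, used with $\tau=1$ and with a $\tau$ at which $Y$ is attained.
\end{proof}

\subsection{Estimate on level sets}

\begin{proposition}\label{level}
For every $\la\ge L$,
\begin{equation}\label{lv}
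\iint_{Q_1\cap\{|\na u|>\la\}}|\na u|^p\,dz\lesssim\la^{p-q}\iint_{Q_2\cap\{G>c_0\la\}}G^q\,dz+\Big(\frac L\la\Big)^\gamma.
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega:=(L/\la)^\gamma=M^2\la^{-\gamma}\le1$. Since $|\na U|\le G$, Lemma \ref{trunc}(ii) gives
\begin{equation}\label{slice}
\la^q|S(t)|+\|\na\vp(t)\|_q^q\lesssim\int_{\{G(t)>c_0\la\}}G^q\,dx\lesssim\la^{q-p}\|G(t)\|_p^p
\end{equation}
for $t=t_1$ and for a.e.\ $t$. As $\la^{q-p}E=E(\omega/M^2)^p\le(\omega/M)^p$, it follows from \eqref{G} that
\begin{equation}\label{tiny}
\|\na\vp(t_1)\|_q^q+\int_{t_1}^1\|\na\vp(t)\|_q^q\,dt\lesssim\Big(\frac\omega M\Big)^p\le\Big(\frac\omega M\Big)^q .
\end{equation}
We now bound the four terms of Lemma \ref{cacc}.
\begin{description}
\item[Estimate of $I$:] Where $G\le c_0\la$, we have $\la G^{p-1}\le\la^p$. Elsewhere $\la G^{p-1}\lesssim\la^{p-q}G^q$, because $q\ge p-1$. The first inequality in \eqref{slice} then yields
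\[
I\lesssim\la^{p-q}\iint_{Q_2\cap\{G>c_0\la\}}G^q\,dz .
\]
\item[Estimate of $II$ and $III$:] By Lemma \ref{sob} and \eqref{tiny}, $II+III\lesssim(\omega/M)^2+F\omega/M\lesssim\omega$.
\item[Estimate of $IV$:] By H\"older's inequality, \eqref{G}, Lemma \ref{sob} and \eqref{tiny},
\[
IV\lesssim E^{\frac1{p'}}\Big(Y^{p-q}\int_{t_1}^1\|\na\vp(t)\|_q^q\,dt\Big)^{\frac1p}\lesssim E^{\frac1{p'}}\,Y^\gamma\,\frac\omega M\le\omega\,(1+Y).
\]
\end{description}
Finally, $Y$ is finite and $C\omega Y\le Y^2+C^2\omega$, so the term containing $Y$ is absorbed by the left-hand side in Lemma \ref{cacc}.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

As in the classical characterization of $L\log L$ \cite{Ste}, we integrate \eqref{lv} against $d\la/\la$ over $(L,\infty)$. Tonelli's theorem and \eqref{G} give
\[
\iint_{Q_1}|\na u|^p\log_+\frac{|\na u|}L\,dz\lesssim\iint_{Q_2}G^q\int_0^{G/c_0}\la^{p-q-1}\,d\la\,dz+1\lesssim\iint_{Q_2}G^p\,dz+1\lesssim E .
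\]
Since $\log(e+s^a)\le\log(e+L^a)+a\log_+(s/L)$ and $\log(e+L^a)\lesssim\log(e+M)$, this is the first inequality in \eqref{est}.

For the second we only need to know that $\alpha>0$. Using $\mfa'/\mfa=\mfa'-1$ in \eqref{dalpha}, we find
\[
\frac p{d\alpha}=\mfa'(p-1)\quad\text{if }p\ge2,\qquad\qquad\frac p{d\alpha}=\frac{p\,\mfa'-n(2-p)}2\quad\text{if }p<2.
\]
The last number is positive because $\mfa'>\frac{np}{np-n+p}\ge\frac{n(2-p)}p$, where the second inequality is equivalent to $(p-1)\big(p(n+2)-2n\big)\ge0$. Hence $\la_0\ge1$, and both $E$ and $F$ are bounded by fixed positive powers of $\la_0$. Thus $\log(e+E+F)\lesssim\log(e+\la_0^a)$, and Theorem \ref{thm} is proved. \qed

\section{Proof of Corollary \ref{cor}}

We keep the normalization of Section \ref{sec:proof}. For $1\le\rho<R\le2$, the proof of \eqref{lv} applies with $Q_\rho,Q_R$ in place of $Q_1,Q_2$, with the same $L$ and with constants depending also on $\rho$ and $R$. One takes $\eta\in C_c^\infty(B_R)$ equal to $1$ on $B_\rho$, $G=0$ outside $Q_R$, $t_1\in(-R^2,-\rho^2)$, and the final time $\rho^2$.

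Let $\Phi_j(s):=s^p\log^j(e+s)$, which is convex and doubling. For $1\le j\le k$, multiply this version of \eqref{lv} by $\la^{-1}\log^{j-1}(e+\la)$ and integrate over $(L,\infty)$. As in Section \ref{sec:end},
\[
\iint_{Q_\rho}\Phi_j(|\na u|)\,dz\lesssim E\log^j(e+L)+\iint_{Q_R}\Phi_{j-1}(G)\,dz .
\]
On each time slice we have the pointwise form of Poincar\'e's inequality,
\[
|u(x)-(u)_\eta|\lesssim\int_{B_R}\frac{|\na u(y)|}{|x-y|^{n-1}}\,dy\qquad\text{for a.e.\ }x\in B_R .
\]
The kernel is integrable, so Jensen's inequality gives $\iint_{Q_R}\Phi_{j-1}(G)\,dz\lesssim\iint_{Q_R}\Phi_{j-1}(|\na u|)\,dz$. Taking $\rho=2-\frac jk$ and $R=2-\frac{j-1}k$ for $j=1,\dots,k$ in turn, we arrive at
\[
\iint_{Q_1}\Phi_k(|\na u|)\,dz\lesssim E\log^k(e+L).
\]
The corollary follows, since $\log(e+s^a)\lesssim\log(e+s)$ and $\log(e+L)\lesssim\log(e+\la_0^a)$. \qed

\end{document}
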